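\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\dg}{\mathrm{d}_{\mathrm{gr}}}
\newcommand{\dw}{\mathrm{d}_{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title{\textsc{Modified distances in random triangulations:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Le Gall proved that, in a large uniform triangulation, the first-passage percolation distance, the dual graph distance and the Eden distance are each close to a constant multiple of the graph distance. We give a short proof that treats the three distances together. The estimates along the boundary of half-plane maps, on which the earlier proofs rest, are replaced by the fact that the Brownian map has no cut point. The preliminary control of dual distances is reduced to a counting argument. The proof allows all positive weights with an exponential moment, on the triangulation or on its dual, and it also gives the corresponding results for the UIPT.
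\end{abstract}

\section{Introduction}

Large random planar maps, equipped with a suitable multiple of their graph distance, converge to a random compact metric space called the Brownian map \cite{LG13,Mie13}. One expects this limit to be insensitive to local changes in the way distances are measured. Curien and Le Gall \cite{CLG19} confirmed this for triangulations in a strong form: on one and the same large triangulation, the modified distance is close to a deterministic multiple of the graph distance. Results of this kind have since been used to find the scaling limits of Eulerian triangulations \cite{Car21} and of cubic planar graphs \cite{AFL23}. Our aim is to give a short proof of the theorems of \cite{CLG19}.

\paragraph{Modified distances.}
Our triangulations are planar and may have loops and multiple edges. A rooted triangulation has a distinguished oriented edge, whose origin is the root vertex. We write $\dg$ for the graph distance. The edges receive independent weights $w(e)$ with a common law, and we assume throughout that
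\begin{equation}\label{hyp}
\P(w>0)=1\qquad\text{and}\qquad \E[e^{\lambda w}]<\infty\quad\text{for some }\lambda>0 .
\end{equation}
The modified distance $\dw$ is defined in one of two ways.
\begin{description}
\item[Primal case.] The distance between two vertices is the least total weight of a path joining them.
\item[Dual case.] The distance between two faces is the least total weight of the edges crossed by a dual path joining them.
\end{description}
The three models of \cite{CLG19} are the primal case with weights in an interval $[\kappa,1]$, $\kappa>0$, the dual case with $w=1$ (the dual graph distance), and the dual case with exponential weights of mean $1$ (the Eden distance).

A \emph{site at} a vertex $x$ will mean $x$ itself in the primal case, and any face incident to $x$ in the dual case. Proposition~\ref{prop:time} below defines a constant $\cc$, which depends only on the case and on the law of $w$. We set
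$$\Delta(x,y)=\max\big\{\,|\dw(f,g)-\cc\,\dg(x,y)|\;:\;f\text{ is a site at }x,\ g\text{ is a site at }y\,\big\}.$$

\paragraph{Finite triangulations.}
Let $\tri_n$ be uniform among rooted triangulations of the sphere with $n+1$ vertices. We prove (Theorem~\ref{thm:finite}) that $0<\cc<\infty$ and that
\begin{equation}\label{intro:main}
n^{-1/4}\max_{x,y\in\mathsf V(\tri_n)}\Delta(x,y)\xrightarrow[n\to\infty]{}0\qquad\text{in probability.}
\end{equation}
For the three models above, these are Theorems 1 and 3 of \cite{CLG19}.

\paragraph{The UIPT.}
The same approximation holds in large balls of the uniform infinite planar triangulation (Theorem~\ref{thm:uipt}). It follows that $\cc=1+2\sqrt3$ for the dual graph distance and $\cc=2\sqrt3$ for the Eden distance (Theorem~\ref{thm:const}). This recovers Theorems 2, 4 and 5 of \cite{CLG19}.

\paragraph{Comparison with earlier work.}
The method of \cite{CLG19} has been adapted to quadrangulations and general maps by Leh\'ericy \cite{Leh22}, and to simple triangulations by Stufler \cite{Stu22} and by Albenque, Fusy and Leh\'ericy \cite{AFL23}. Leh\'ericy found a simpler derivation of the boundary estimates in his setting. Stufler allows unbounded weights, provided they are bounded away from zero.

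We keep several ideas of \cite{CLG19}: the use of Krikun's skeleton decomposition \cite{Kri04}, the definition of $\cc$ by subadditivity in a half-plane, the comparison in thin strips, the use of coalescing geodesics, and the final arguments of re-rooting and absolute continuity. We use the skeleton in the pointed form of Curien and M\'enard \cite{CM18}. What we need of all this is proved below, and no statement of \cite{CLG19} is assumed.

The proof of \eqref{intro:main} quotes two enumeration formulas, the convergence of $\tri_n$ to the Brownian map, and the theorem of Le Gall and Paulin \cite{LGP08} that the Brownian map is a topological sphere. None of these involves weights or dual distances. Only the last is not already an input of \cite{CLG19}. The results on the UIPT also use, as in \cite{CLG19}, the asymptotics for hulls proved in \cite{CLG17}. We do not recover the half-plane estimates of \cite{CLG19}, which have their own interest.

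\subsection*{Ideas of proofs and methods}

The cycles at distance $1,2,\dots$ from a uniform vertex cut $\tri_n$ into layers. Consider a strip of $m$ consecutive layers, where $m$ is a small multiple of $n^{1/4}$. Its law is comparable to that of a cylinder built from independent pieces (Section~\ref{sec:skeleton}). When cut open along a geodesic, this cylinder becomes part of a half-plane, where crossing $m$ layers costs about $\cc m$ (Section~\ref{sec:half}). The obstacle is that an optimal path might run into the cut. In \cite{CLG19} this is excluded by lower bounds on distances along the boundary of the half-plane. Those bounds require a second half-plane model, an analysis of its balls and a comparison of the two models (Sections 3 and 4 of \cite{CLG19}).

Our first observation is that it suffices to know that \emph{some} cut is good. Up to a small error there are only boundedly many geodesics along which to cut, so the half-plane estimate holds for all these cuts simultaneously. If every one of them came close to the starting point, the top cycle of the strip would have small diameter. This cycle separates two distant vertices, so the Brownian map would have a cut point. The argument is given in Proposition~\ref{prop:strip}. It takes place directly in $\tri_n$, without passing through the UIPT.

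Our second observation concerns vertex degrees. By opening edges into triangles (Lemma~\ref{lem:open}) we show that, simultaneously for all self-avoiding paths of $\tri_n$, the total weight of the edges touching the path is at most a constant times its length plus $\log n$ (Proposition~\ref{prop:apriori}). This one estimate replaces the study of downward paths and of degrees in Section 7 and Appendix A2 of \cite{CLG19}. It is the reason why the dual case needs no separate proof.

Below, $K$ denotes a constant that may change from line to line and depends at most on the case and on the law of $w$. The constants $K_1$ and $K_2$ are of the same kind but are fixed. An edge \emph{touches} a set of vertices, or a path, if one of its ends belongs to it.

\section{The skeleton of a random triangulation}\label{sec:skeleton}

\subsection{Enumeration}

A triangulation of the $p$-gon is a triangulated disk whose boundary is a simple cycle of length $p$, rooted at a boundary edge. By convention, a single edge is a triangulation of the $2$-gon. Let $\T_{N,p}$ be the set of triangulations of the $p$-gon with $N$ inner vertices, let $a_{N,p}=\#\T_{N,p}$, and put $\rho=12\sqrt3$. By \cite{Kri07} and \cite[Section 2.2]{AC15}, with $(-1)!!=1$,
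\begin{align}
a_{N,p}&=4^{N-1}\,\frac{p\,(2p)!\,(2p+3N-5)!!}{(p!)^2\,N!\,(2p+N-1)!!}&&\text{for }(N,p)\neq(0,1),\label{enum}\\
Z(p):=\sum_{N\ge0}a_{N,p}\,\rho^{-N}&=\frac{6^p\,(2p-5)!!}{8\sqrt3\,p!}&&\text{for }p\ge2.\label{Zp}
\end{align}
For $n\ge2$, the number $t_n$ of rooted triangulations of the sphere with $n+1$ vertices equals $a_{n,1}$ (double the root edge and insert a loop between the two copies). These triangulations have $3n-3$ edges. By Stirling's formula, $a_{n,1}$ is within constant factors of $\rho^nn^{-5/2}$.

Formula \eqref{enum} gives
\begin{equation}\label{ratio}
\frac{a_{N,p+1}}{a_{N,p}}=12\Big(1+\frac1{2p}\Big)\Big(1-\frac{4p+6}{3(2p+N+1)}\Big)\le18 .
\end{equation}
In particular $a_{N,p}\le K\,18^p\rho^N$. Multiplying the identities \eqref{ratio}, we also get, for $N\ge1$,
\begin{equation}\label{bounds}
a_{N,p}\le K\,12^p\sqrt p\;\rho^NN^{-5/2},\qquad\text{and}\qquad
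a_{N,p}\ge K^{-1}12^p\sqrt p\;\rho^NN^{-5/2}\quad\text{if }N\ge4p^2 .
\end{equation}
For the lower bound, note that $\sum_{j<p}(4j+6)/(3N)\le 2p^2/N\le1/2$.

For $M\in\T_{N,p}$, let $D(M)$ be the number of inner edges of $M$ that touch the boundary.

\begin{lemma}\label{lem:open}
If $M$ is uniform in $\T_{N,p}$, then $\E\big[(37/36)^{D(M)}\big]\le2^p$. In particular $\E[D(M)]\le Kp$.
\end{lemma}

\begin{proof}
Choose $s$ of the edges counted by $D(M)$, and for each of them fix an end lying on the boundary. Open each chosen edge from that end. This means that we unglue its two sides and insert a new triangle between them, whose third side is a new boundary edge placed at the chosen end. Each opening produces a disk with the same number of inner vertices and one more boundary edge. We thus obtain an element of $\T_{N,p+s}$ with $s$ marked boundary edges, none of which is the root. We recover $M$ and the chosen edges by removing the triangles at the marked edges and regluing. Hence, by \eqref{ratio},
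$$\E\Big[\binom{D(M)}{s}\Big]\le\binom{p+s-1}{s}\frac{a_{N,p+s}}{a_{N,p}}\le\binom{p+s-1}{s}18^s .$$
Multiply by $36^{-s}$ and sum over $s\ge0$ to get the first bound. The second follows by Jensen's inequality.
\end{proof}

\subsection{Trees of blocks}

Take a triangulation of the $(k+2)$-gon, $k\ge0$, with boundary vertices $u,z_0,\dots,z_k$ in counterclockwise order and root edge $z_ku$. Glue a triangle $uu'z_k$ to the root edge. We call the resulting disk $B$ a \emph{block}. It has a top edge $uu'$, a left side $uz_0$, a right side $u'z_k$, and $k(B)=k$ bottom edges. Let $N(B)$ be its number of inner vertices.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,1.5)--(-1,0)--(2,0)--cycle;
\draw (0,1.5)--(2,1.5)--(2,0)--(-1,0)--cycle;
\draw (0,1.5)--(2,0);
\foreach \p in {(0,1.5),(2,1.5),(-1,0),(0,0),(1,0),(2,0)} \fill \p circle (1.6pt);
\node[above] at (0,1.5) {$u$}; \node[above] at (2,1.5) {$u'$};
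\node[below] at (-1,0) {$z_0$}; \node[below] at (2,0) {$z_k$};
\node[right] at (2.6,0.75) {\small A block. The grey part is a triangulation of the $(k+2)$-gon.};
\end{tikzpicture}
\end{center}

Give the block $B$ the mass $12^{1-k(B)}\rho^{-1-N(B)}$. By \eqref{Zp}, the blocks with $k$ bottom edges have total mass
$$\theta(k)=12^{1-k}\rho^{-1}Z(k+2)=\frac32\,\frac{(2k-1)!!}{2^k\,(k+2)!}.$$
This is twice the coefficient of $x^{k+2}$ in $(1-x)^{3/2}$. Therefore
$$g(x):=\sum_{k\ge0}\theta(k)x^k=\frac{2(1-x)^{3/2}+3x-2}{x^2}=1-\Big(1+\frac1{\sqrt{1-x}}\Big)^{-2}.$$
So the masses define a probability law on blocks, and $\theta$ has mean $1$. A random block also carries independent weights on all its edges except its right side and its bottom edges. Those edges will get their weights from neighbouring blocks.

A \emph{random tree of blocks} is obtained by starting from a random block, hanging an independent random block by its top edge from each bottom edge, and so on. It is a Galton--Watson tree with offspring law $\theta$. Since $(1-g(x))^{-1/2}=1+(1-x)^{-1/2}$, iterating $g$ shows that
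\begin{equation}\label{survive}
\P(\text{generation $j$ is nonempty})=(j+1)^{-2}.
\end{equation}
Let $\P_q$ be the law of $q$ independent trees $\tau_0,\dots,\tau_{q-1}$, and let $\zeta$ be the number of nonempty generations of this forest. For $r\ge1$,
\begin{equation}\label{extinct}
\P_q(\zeta=r)=\big(1-(r+1)^{-2}\big)^q-\big(1-r^{-2}\big)^q\le3q\,r^{-3}e^{-q/(4r^2)}\le K\min\Big(\frac1r,\frac rq\Big).
\end{equation}

A sequence of trees $(\tau_b)$ is assembled into a surface as follows. \emph{Row} $j$ consists of the blocks of generation $j$, listed from left to right, with the right side of each block glued to the left side of the next. For a finite sequence, the last block of each row is also glued to the first. The top edges of row $j$ form \emph{line} $j$.

Let $e_b$ be the top edge of $\tau_b$ and let $u_b$ be its left end. The \emph{descending path} $\gamma_b$ starts at $u_b$, and at each step it follows the left side of the block whose top edge begins at the current vertex. These are the left-most geodesics of \cite{CLG19}. By induction, $\gamma_b$ meets each line at the vertex that separates the edges coming from the trees before $\tau_b$ from those coming from $\tau_b,\tau_{b+1},\dots$ Hence, for $a<b$,
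\begin{equation}\label{merge}
\text{$\gamma_a$ and $\gamma_b$ meet within $j$ steps if none of $\tau_a,\dots,\tau_{b-1}$ reaches generation $j$.}
\end{equation}

\subsection{Hulls and their comparison with independent trees}\label{sec:hulls}

Let $x_*$ be the root vertex of $\tri_n$, let $o$ be a uniform vertex, and suppose that $1\le r<\dg(o,x_*)$. Call a triangle \emph{$r$-low} if it has a vertex at distance less than $r$ from $o$. The $r$-low triangles form a connected set in the dual graph. Among the dual components of the remaining triangles, let $U_r$ be the one containing the triangles at $x_*$. The complement $H_r$ of $U_r$ is the \emph{hull} of radius $r$. Both $U_r$ and $H_r$ are connected in the dual graph. By planar duality, the edges between them form a simple cycle $C_r$, which separates $o$ from $x_*$. We put $C_0=\{o\}$, and we write $N_r$ for the number of inner vertices of $U_r$.

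Each edge of $C_r$ borders an $r$-low triangle. So its two ends are at distance $r$ from $o$, and the third vertex of that triangle is at distance $r-1$. This third vertex lies on $C_{r-1}$. Indeed, if $r\ge2$, the triangle belongs to $U_{r-1}$, while the vertex is also incident to an $(r-1)$-low triangle.

Draw $C_r$ above $C_{r-1}$, and cut the region between them along the right side of each of these triangles. There is one cut from each vertex of $C_r$, and the pieces are blocks. They form a cyclic row, with top line $C_r$ and bottom line $C_{r-1}$. The same applies to the lower layers.

Now mark a uniform edge $e_0$ of $C_r$, and let $q=|C_r|$. We have shown that $H_r$, with its weights, is assembled from a forest $F_r=(\tau_0,\dots,\tau_{q-1})$ of trees of blocks with $\zeta=r$. Line $j$ of this forest is $C_{r-j}$.

\begin{lemma}\label{lem:compare}
For all $\delta>0$ and $q,r\ge1$, and every measurable set $\mathcal B$ of forests of $q$ trees,
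$$\P\big(\dg(o,x_*)>r,\ N_r\ge\delta n,\ F_r\in\mathcal B\big)\le K\,\delta^{-5/2}q^{-1/2}\;\P_q\big(\mathcal B\cap\{\zeta=r\}\big).$$
\end{lemma}

\begin{proof}
Given the blocks, the weights have the same law on both sides, so we may ignore them. Fix a forest $F$ of $q$ trees with $\zeta=r$. The hull assembled from $F$ has $v=1+\sum_B(1+N(B))$ vertices: the vertex $o$, the left end of each top edge, and the inner vertices of the blocks. Also $\sum_B(1-k(B))=q$. Hence $\P_q(F)=12^q\rho^{1-v}$.

On the event $F_r=F$ we have $N_r=N:=n+1-v$. The triple $(\tri_n,o,e_0)$ is then determined by $U_r\in\T_{N,q}$ and by the position of the root edge, for which there are at most $6n$ choices. Each triple has probability $1/(t_n(n+1)q)$. If $N\ge\delta n$, then \eqref{bounds} gives
$$\P\big(\dg(o,x_*)>r,\ F_r=F\big)\le\frac{6n\,a_{N,q}}{t_n(n+1)\,q}\le K\,\delta^{-5/2}q^{-1/2}\,12^q\rho^{1-v}.$$
Summing over $F$ completes the proof.
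\end{proof}

\section{Subadditivity in the half-plane}\label{sec:half}

To handle both cases together, we view paths as sequences of edges. Let $S$ be a triangulated surface, possibly with boundary. A \emph{chain} in $S$ is a sequence of edges $(e^0,\dots,e^k)$ in which consecutive edges share an end (primal case) or are sides of one triangle of $S$ (dual case). Its weight is $w(e^0)+\dots+w(e^{k-1})$. The last edge is not counted, so weights add under concatenation. We use two simple facts.
\begin{enumerate}
\item[(C1)] If $\pi$ is a path in $S$, any two edges of $S$ touching $\pi$ are joined by a chain in $S$ made of distinct edges touching $\pi$. To see this, turn around the vertices of $\pi$ and erase repetitions.
\item[(C2)] The edges followed by a primal path, or crossed by a dual path, form a chain. Conversely, a chain yields a self-avoiding primal or dual path, of no larger weight, from a site at an end of $e^0$ to a site at an end of $e^k$.
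\end{enumerate}
If $S$ consists of consecutive rows of blocks and $e$ is an edge of its top line, let $X^S(e)$ be the infimum of the weights of the chains in $S$ from $e$ to an edge of its bottom line. A chain can be stopped at its first edge on the bottom line. So $X^S(e)$ depends only on the weighted blocks of $S$.

Independent trees $(\tau_b)_{b\in\mathbb Z}$ assemble into a half-plane $\mathcal L$, which is the lower half-plane triangulation of \cite{CLG19}. Let $X_m=X^S(e_0)$, where $S$ consists of the first $m$ rows of $\mathcal L$. Replacing $e_0$ by another edge $e_b$ does not change the law of $X_m$. The argument for the next result goes back to Hammersley \cite{Ham74}.

\begin{proposition}\label{prop:time}
There is a constant $\cc\in[0,\infty)$ such that $X_m/m\to\cc$ in $L^1$.
\end{proposition}

\begin{proof}
We first check that $\E[X_1]<\infty$. Follow row $0$ to the right of $e_0$, up to the first block that has a bottom edge. The number of blocks visited is a geometric stopping time. By (C1), we can reach that bottom edge using only edges that touch the boundaries of these blocks. By Lemma~\ref{lem:open}, a block with $k$ bottom edges has on average at most $K(k+2)$ such edges. Since $\theta$ and $w$ have finite means, Wald's identity gives $\E[X_1]<\infty$.

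Looking only at the first $m$ rows, choose a chain from $e_0$ to an edge of line $m$ with weight at most $X_m+1$. Given these rows, the trees hanging from line $m$ are independent and have the original law. We may therefore restart from the last edge of the chain in a fresh copy of $\mathcal L$. By iteration, for $0\le s<m$, the variable $X_{km+s}$ is bounded by a sum of $k$ independent copies of $X_m+1$ and $s$ copies of $X_1+1$.

Set $\cc=\inf_m(\E[X_m]+1)/m$. The law of large numbers in $L^1$ shows that $\E[(X_m/m-\cc)^+]\to0$. Since $\E[X_m/m-\cc]\ge-1/m$, it follows that $\E|X_m/m-\cc|\to0$.
\end{proof}

\section{Two estimates for large triangulations}

\subsection{Weights along paths}

The next proof is a first-moment argument of a kind that is classical in first-passage percolation \cite{Kes86}. Counting self-avoiding paths by cutting the map open along them is also a known device, see for instance \cite{CC19}.

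\begin{proposition}\label{prop:apriori}
There is a constant $K_1$ such that the following holds in $\tri_n$ with probability tending to $1$.
\begin{enumerate}
\item[\rm(i)] For every self-avoiding path $\pi$ of length $\ell\ge0$, the total weight $W(\pi)$ of the edges touching $\pi$ is at most $K_1(\ell+\log n)$.
\item[\rm(ii)] Every chain from an edge touching $x$ to an edge touching $y$ has weight at least $\dg(x,y)/K_1-K_1\log n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every vertex lies on a self-avoiding path of length $1$, so we may assume that $\ell\ge1$. Cutting along $\pi$ produces an element $M$ of $\T_{n-\ell,2\ell}$, rooted at the start of $\pi$. The number of edges touching $\pi$ is $\ell+D(M)$. The pair $(\tri_n,\pi)$ is determined by $M$ and by the position of the root edge of $\tri_n$.

Choose $\lambda>0$ with $\E[e^{\lambda w}]\le37/36$. By Lemma~\ref{lem:open} and the bound $a_{N,p}\le K18^p\rho^N$,
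\begin{equation}\label{firstmoment}
\E\Big[\sum_{|\pi|=\ell}e^{\lambda W(\pi)}\Big]\le\frac{6n\,a_{n-\ell,2\ell}}{t_n}\Big(\frac{37}{36}\Big)^{\ell}\,2^{2\ell}\le K\,n^4e^{8\ell}.
\end{equation}
By Markov's inequality, the probability that $\lambda W(\pi)>9|\pi|+5\log n$ for some $\pi$ is at most $Kn^{-1}\sum_\ell e^{-\ell}$. This proves (i).

By \eqref{firstmoment}, the mean number of self-avoiding paths of length $\ell$ is at most $Kn^4e^{8\ell}$. The same bound holds for dual paths, of which there are at most $2n\,3^\ell$. Since $w>0$, we can choose $\mu>0$ with $\E[e^{-\mu w}]\le e^{-10}$. A given self-avoiding path of length $\ell$ then has weight less than $(\ell-5\log n)/\mu$ with probability at most $n^{-5}e^{-9\ell}$. So, with probability tending to $1$, there is no such primal or dual path, of any length. The path obtained by (C2) from a chain as in (ii) has length at least $\dg(x,y)-2$, and (ii) follows.
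\end{proof}

On the event of Proposition~\ref{prop:apriori}, every edge has weight at most $K_1\log n$. Moreover, by following a geodesic from $x$ to $y$, or turning around its vertices in the dual case, we get
\begin{equation}\label{lip}
\dw(f,g)\le K_1\big(\dg(x,y)+\log n\big)\qquad\text{for all sites $f$ at $x$ and $g$ at $y$.}
\end{equation}

\subsection{Absence of bottlenecks}

We quote the following result. The space $(\mathsf V(\tri_n),3^{1/4}n^{-1/4}\dg)$, with its uniform probability measure, converges in distribution for the Gromov--Hausdorff--Prokhorov topology to the Brownian map. The Brownian map is a compact metric space with a probability measure of full support, and it is almost surely homeomorphic to the two-dimensional sphere.

The Gromov--Hausdorff convergence is due to Le Gall \cite{LG13}. The version with measures is contained in the theorem of Addario-Berry and Albenque on regular critical Boltzmann maps \cite{AA21}. The homeomorphism is proved in \cite{LGP08}, where it is also used to exclude small bottlenecks in large bipartite maps. Part (c) below is a statement of the same type.

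\begin{proposition}\label{prop:brown}
For every $\ve>0$ there is $\delta>0$ such that, for all large $n$, the following holds with probability at least $1-\ve$.
\begin{enumerate}
\item[\rm(a)] The diameter of $\tri_n$ is at most $n^{1/4}/\delta$.
\item[\rm(b)] Every ball of radius $\ve n^{1/4}$ contains at least $\delta n$ vertices.
\item[\rm(c)] No set of vertices of diameter at most $\delta n^{1/4}$ separates two vertices lying at distance at least $\ve n^{1/4}$ from it.
\end{enumerate}
\end{proposition}

\begin{proof}
By Skorokhod's theorem, we may assume that the rescaled spaces converge almost surely, in the Hausdorff and Prokhorov senses, inside a common compact metric space. It suffices to show that almost surely there is a $\delta>0$ for which (a), (b) and (c) hold for all large $n$. Otherwise, one of them fails along a subsequence with $\delta=\delta_n\to0$. For (a) this contradicts compactness. For (b), a limit point of the centres would have a neighbourhood of measure zero.

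For (c), we may assume that the separating sets shrink to a point $z$, and that the two separated vertices converge to points $x,y\ne z$. A sphere minus a point is path-connected. So there is a continuous path from $x$ to $y$ that stays at some distance $a>0$ from $z$. Choose finitely many points along this path, with consecutive points at distance less than $a/4$. Approximate them by vertices of $\tri_n$, starting and ending with the two separated vertices, and join consecutive vertices by geodesics. For large $n$, the resulting path avoids the separating set. This is a contradiction.
\end{proof}

\section{Modified distances on finite triangulations}

We use the notation of Section~\ref{sec:hulls}. Diameters refer to the graph distance in the whole of $\tri_n$. Set $K_2=2K_1(\cc+2)+6$.

\begin{proposition}\label{prop:strip}
Fix $\ve\in(0,1)$, $\eta>0$ and an integer $j\ge2$. Put $m=\lfloor\eta n^{1/4}\rfloor$ and $r=jm$. The following holds with probability tending to $1$. If $\dg(o,x_*)>r+m$ and $C_r$ has diameter at least $K_2m$, then the strip $S$ between $C_r$ and $C_{r-m}$ satisfies
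$$|X^S(e)-\cc m|\le\ve m\qquad\text{for every edge $e$ of $C_r$.}$$
\end{proposition}

\begin{proof}
Put $\alpha=\ve/(2K_1+2)$, and let $A$ be a large integer.

\smallskip\noindent\emph{Step 1: a good event for independent trees.}
Consider a forest $(\tau_0,\dots,\tau_{q-1})$, with indices taken modulo $q$. For each $b$, extend the sequence $(\tau_b,\dots,\tau_{b+q-1})$ on both sides by auxiliary independent random trees. Let $\mathcal L^b$ be the resulting half-plane, and let $X^b(e)$ be the crossing weight of its first $m$ rows from a top edge $e$. Under $\P_q$, each $X^b(e_a)$ has the law of $X_m$.

Call the indices $b_i=\lfloor iq/A\rfloor$, $0\le i\le A$, \emph{special}. Modulo $q$, there are at most $A$ of them. Let $G$ be the event that:
\begin{enumerate}
\item[(G1)] for each $i<A$, at most one tree $\tau_b$ with $b_i\le b<b_{i+1}$ reaches generation $\lfloor\alpha m\rfloor$;
\item[(G2)] $|X^b(e_a)-\cc m|\le\alpha m$ for all special indices $a$ and $b$.
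\end{enumerate}
Each group in (G1) contains at most $(q/A)^2$ pairs of trees. By \eqref{survive},
\begin{equation}\label{Gc}
\P_q(G^c)\le\frac{q^2}{A(\alpha m)^4}+A^2\,\P\big(|X_m-\cc m|>\alpha m\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the good event is likely in $\tri_n$.}
The event $G$ depends only on the auxiliary trees and on the blocks of generations $0,\dots,m-1$. By the branching property, \eqref{extinct} and the inequality $r-m\ge m$,
$$\P_q(G^c\cap\{\zeta=r\})\le\P_q(G^c)\,\sup_p\P_p(\zeta=r-m)\le K\,\P_q(G^c)/m .$$
By \eqref{extinct}, the left side is also at most $Kr/q$. Now define $G$ from the forest $F_r$ and apply Lemma~\ref{lem:compare}. We use the first bound for $q\le Qm^2$ and the second for $q>Qm^2$, where $Q\ge1$. This gives
$$\P\big(\dg(o,x_*)>r,\ N_r\ge\delta n,\ G^c\big)\le K\delta^{-5/2}\Big(\sqrt Q\max_{q\le Qm^2}\P_q(G^c)+\frac j{\sqrt Q}\Big).$$
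By \eqref{Gc} and Proposition~\ref{prop:time}, the upper limit of the right side as $n\to\infty$ is at most
$$K\delta^{-5/2}\big(Q^{5/2}A^{-1}\alpha^{-4}+jQ^{-1/2}\big).$$
If $\dg(o,x_*)>r+m$, all vertices within distance $m$ of $x_*$ are inner vertices of $U_r$. So, by Proposition~\ref{prop:brown}(b), the event $\{\dg(o,x_*)>r+m,\ N_r<\delta n\}$ has small probability when $\delta$ is small. Choosing $\delta$, then $Q$, then $A$, we can make $\limsup_n\P(\dg(o,x_*)>r+m,\ G^c)$ as small as we wish.

\smallskip\noindent\emph{Step 3: choice of the cut.}
It remains to prove the conclusion, for large $n$, when $G$ and the event of Proposition~\ref{prop:apriori} both hold and $C_r$ has diameter at least $K_2m$. We stop descending paths at the bottom of $S$. By (G1) and \eqref{merge},
\begin{equation}\label{net}
\text{each vertex of $C_r$ is joined in $S$ to some $u_a$, with $a$ special, by a path of length at most $2\alpha m$.}
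\end{equation}
Indeed, within the group containing its index, either all trees to its left or all trees to its right fail to reach generation $\lfloor\alpha m\rfloor$.

Fix a special index $a$. Some vertex of $C_r$ is at distance at least $K_2m/2$ from $u_a$. By \eqref{net}, there is then a special index $b$ with $\dg(u_a,u_b)\ge(K_2/2-2)m$. The path $\gamma_b$ has length $m$, so all of it lies at distance at least $(K_2/2-3)m=K_1(\cc+2)m$ from $u_a$. By Proposition~\ref{prop:apriori}(ii), every chain in $S$ from $e_a$ to an edge touching $\gamma_b$ has weight greater than $(\cc+1)m$.

The strip $S$ cut along $\gamma_b$ is a part of $\mathcal L^b$, bounded by two copies of $\gamma_b$. Up to the first edge that touches the cut, chains started from $e_a$ are the same in $S$ and in the first $m$ rows of $\mathcal L^b$, and they have the same weights. So the chains from $e_a$ of weight at most $(\cc+1)m$ are the same in the two surfaces. By (G2) we have $X^b(e_a)<(\cc+1)m$. Therefore $X^S(e_a)=X^b(e_a)$, and
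$$|X^S(e_a)-\cc m|\le\alpha m\qquad\text{for every special $a$.}$$
Finally, let $e$ be any edge of $C_r$. By \eqref{net}, (C1) and Proposition~\ref{prop:apriori}(i), there is a special $a$ such that $|X^S(e)-X^S(e_a)|\le K_1(2\alpha m+\log n)$. The total error is at most $\ve m$ for large $n$.
\end{proof}

\begin{proposition}\label{prop:typical}
We have $n^{-1/4}\Delta(x_*,o)\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $\ve\in(0,1)$, and let $\delta\in(0,1)$ be given by Proposition~\ref{prop:brown}. We work on the events of Propositions~\ref{prop:apriori} and~\ref{prop:brown}. Put
$$\eta=\min(\delta/K_2,\ \ve/2),\qquad m=\lfloor\eta n^{1/4}\rfloor,\qquad h=\dg(o,x_*).$$
Let $J$ be the set of integers $j$ with $\ve n^{1/4}\le jm\le h-\ve n^{1/4}$. Then
\begin{equation}\label{J}
0\le h-m\,\#J\le3\ve n^{1/4}.
\end{equation}
If $J$ is empty, \eqref{lip} already gives $\Delta(x_*,o)\le K\ve n^{1/4}$ for large $n$. So assume that $J=\{j_1,\dots,j_2\}$ is not empty.

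For $j\in J$, we have $j\ge2$ and $h>jm+m$, and $j\le2/(\delta\eta)$ by (a). The cycle $C_{jm}$ separates $o$ from $x_*$ and is at distance at least $\ve n^{1/4}$ from both. By (c), its diameter exceeds $\delta n^{1/4}\ge K_2m$. We can thus apply Proposition~\ref{prop:strip} to finitely many values of $j$, with $\ve\delta$ in place of $\ve$. Outside an event of vanishing probability, the strips $S_j$ between $C_{jm}$ and $C_{(j-1)m}$ satisfy
\begin{equation}\label{allstrips}
|X^{S_j}(e)-\cc m|\le\ve\delta m\qquad\text{for all $j\in J$ and all edges $e$ of $C_{jm}$.}
\end{equation}
By (a), these errors add up over $J$ to at most $\ve\delta h\le\ve n^{1/4}$. Let $f$ be a site at $x_*$ and $g$ a site at $o$.

\smallskip\noindent\emph{Upper bound.}
A geodesic from $x_*$ to $o$ meets $C_{j_2m}$ after $h-j_2m$ steps. Start from an edge of this cycle at the meeting point, and cross $S_{j_2},\dots,S_{j_1}$ by successive optimal chains. We end at distance $(j_1-1)m$ from $o$. The two remaining distances add up to $h-m\,\#J$. By (C2), \eqref{lip}, \eqref{J} and \eqref{allstrips},
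$$\dw(f,g)\le\cc h+(1+3K_1)\,\ve n^{1/4}+O(\log n).$$

\smallskip\noindent\emph{Lower bound.}
Take an optimal self-avoiding primal or dual path from $f$ to $g$. For $j\in J$, consider its first visit to $C_{(j-1)m}$ and its last visit to $C_{jm}$ before that time. In the dual case, a visit means crossing an edge of the cycle. Between these two visits, the path uses only edges of $S_j$ that are not on its boundary. Adding an edge of $C_{jm}$ at the start and an edge of $C_{(j-1)m}$ at the end turns this piece into a chain crossing $S_j$. So the piece has weight at least $\min_eX^{S_j}(e)-K_1\log n$. The pieces are disjoint, and \eqref{J} and \eqref{allstrips} give
$$\dw(f,g)\ge\cc h-(1+3\cc)\,\ve n^{1/4}-O(\log n).$$
Thus $\Delta(x_*,o)\le K\ve n^{1/4}$ with probability at least $1-\ve-o(1)$. Since $\ve$ is arbitrary, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:finite}
Assume \eqref{hyp}. In both the primal and the dual case, we have $0<\cc<\infty$ and, for every $\ve>0$,
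$$\P\Big(\max_{x,y\in\mathsf V(\tri_n)}\Delta(x,y)>\ve n^{1/4}\Big)\xrightarrow[n\to\infty]{}0 .$$
\end{theorem}

\begin{proof}
Call a pair $(x,y)$ bad if $\Delta(x,y)>\ve n^{1/4}$. The law of $\tri_n$ is invariant under re-rooting at a uniform oriented edge, and every vertex is the origin of at least one of the $6(n-1)$ oriented edges. By Proposition~\ref{prop:typical}, the mean number of bad pairs is at most
$$6(n-1)(n+1)\,\P\big(\Delta(x_*,o)>\ve n^{1/4}\big)=o(n^2).$$
On the event of Proposition~\ref{prop:apriori}, the triangle inequality and \eqref{lip} give
$$|\Delta(x,y)-\Delta(x',y')|\le(K_1+\cc)\big(\dg(x,x')+\dg(y,y')\big)+2K_1\log n .$$
Suppose that $\Delta(x,y)>2(K_1+\cc+1)\ve n^{1/4}$ for some pair, with $n$ large. Then $(x',y')$ is bad whenever $x'$ and $y'$ are within distance $\ve n^{1/4}$ of $x$ and $y$ respectively. On the event of Proposition~\ref{prop:brown}, this makes at least $\delta^2n^2$ bad pairs. By Markov's inequality,
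$$\limsup_{n\to\infty}\P\Big(\max_{x,y}\Delta(x,y)>2(K_1+\cc+1)\,\ve n^{1/4}\Big)\le\ve .$$
This proves the convergence, since $\ve$ is arbitrary. Finally, the diameter of $\tri_n$ is of order $n^{1/4}$, so Proposition~\ref{prop:apriori}(ii) forces $\cc\ge1/K_1$.
\end{proof}

Matching each vertex with the sites at that vertex gives a correspondence between $\cc\,\dg$ and $\dw$ with distortion $o(n^{1/4})$. So the rescaled modified distances converge, jointly with the rescaled graph distance, to multiples of one and the same Brownian map in the Gromov--Hausdorff sense.

\section{The UIPT and the values of the constants}

The UIPT $\tri_\infty$ is the local limit of $\tri_n$, and it has one end (see \cite{AS03}, and \cite{Ste18} for the version with loops). Let $B_r$ be the union of its faces that have a vertex at graph distance less than $r$ from the root vertex. In the primal case, define $B^w_r$ in the same way using $\dw$. In the dual case, let $B_r^w$ be the union of the faces at $\dw$-distance at most $r$ from the face to the right of the root edge.

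The hulls $B_r^\bullet$ and $B_r^{w,\bullet}$ are obtained by filling in the finite components of the complement. As in Section~\ref{sec:hulls}, for integer $r\ge1$ the boundary of $B_r^\bullet$ is a simple cycle at distance $r$ from the root vertex. Write $|\cdot|$ for the number of inner vertices of a hull. We quote two facts from \cite[Theorems 2--4 and Section 6.1]{CLG17}.
\begin{enumerate}
\item[(P1)] The boundary length of $B_r^\bullet$ divided by $r^2$ converges in distribution, and $r^{-4}|B_r^\bullet|$ converges in distribution to a random variable $V$ with values in $(0,\infty)$.
\item[(P2)] The variable $r^{-4}|B_r^{w,\bullet}|$ converges in distribution to $(1+2\sqrt3)^{-4}V$ for the dual graph distance, and to $(2\sqrt3)^{-4}V$ for the Eden distance.
\end{enumerate}

\begin{theorem}\label{thm:uipt}
Assume \eqref{hyp}, and let $\ve\in(0,1)$. In both cases, with probability tending to $1$ as $r\to\infty$, we have
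$$\max_{x,y\in\mathsf V(B_r)}\Delta(x,y)\le\ve r\qquad\text{and}\qquad B_{(1-\ve)r/\cc}\subset B_r^w\subset B_{(1+\ve)r/\cc}.$$
\end{theorem}

\begin{proof}
For the first assertion, we may assume that $r$ is an integer and that $\ve<\cc$. Let $\mathbf h$ be a possible value of $B^\bullet_{5r}$, with $v$ vertices and boundary length $q$. Write $\mathbf h\subset\tri_n$ if $\tri_n$ is obtained by gluing a triangulation of the $q$-gon into the hole of $\mathbf h$. For $n\ge v$, this event has probability $a_{n+1-v,q}/t_n$. Local convergence and \eqref{bounds} give
$$\P(B_{5r}^\bullet=\mathbf h)\le K\,12^q\sqrt q\,\rho^{-v}.$$
Now take $n=Lr^4$, with $L$ a large integer, and call $\mathbf h$ \emph{small} if $v\le n/2$ and $8q^2\le n$. The lower bound in \eqref{bounds} shows that
\begin{equation}\label{dominate}
\P(B_{5r}^\bullet=\mathbf h)\le K\,\P(\mathbf h\subset\tri_n)\qquad\text{for every small }\mathbf h .
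\end{equation}
The events $\{\mathbf h\subset\tri_n\}$, for small $\mathbf h$, are disjoint. Indeed, the triangulation filling the hole is a component of the complement of the ball of radius $5r$ in $\tri_n$, and its inner vertices make up more than half of all vertices.

Suppose that $\mathbf h\subset\tri_n$ and that $\Delta\le\ve r$ everywhere in $\tri_n$. Let $f$ and $g$ be sites at vertices $x$ and $y$ within distance $r$ of the root. Then $\dw(f,g)\le(2\cc+\ve)r$. On the other hand, any path from $f$ to a site at a boundary vertex of $\mathbf h$ has weight at least $(4\cc-\ve)r>(2\cc+\ve)r$. So an optimal path from $f$ to $g$ stays in $\mathbf h$, and it remains optimal however the hole is filled and weighted. The same is true for $\dg(x,y)$. Therefore the bound $\Delta(x,y)\le\ve r$ holds for all these pairs in every weighted triangulation that contains the weighted map $\mathbf h$.

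By \eqref{dominate}, the first assertion thus fails with probability at most
$$\P(B^\bullet_{5r}\text{ is not small})+K\,\P\Big(\max_{x,y\in\mathsf V(\tri_n)}\Delta(x,y)>\ve r\Big).$$
The second term tends to $0$ by Theorem~\ref{thm:finite}. By (P1), the upper limit of the first term tends to $0$ as $L\to\infty$.

For the inclusions, apply the first assertion to a ball of radius $\lceil2r/\cc\rceil$, with an error smaller than $\ve r$. Measure $\dw$ from the root vertex or the root face. Then all sites at vertices at graph distance less than $(1-\ve)r/\cc$ from the root are at $\dw$-distance less than $r$. All sites at vertices at graph distance $s=\lceil(1+\ve)r/\cc\rceil$ are at $\dw$-distance greater than $r$. So are the sites at more distant vertices, because any path to them passes through a site at a vertex at distance $s$. Both inclusions follow.
\end{proof}

The constants are now identified by the argument of \cite{CLG19}.

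\begin{theorem}\label{thm:const}
We have $\cc=1+2\sqrt3$ for the dual graph distance, and $\cc=2\sqrt3$ for the Eden distance.
\end{theorem}

\begin{proof}
The inclusions of Theorem~\ref{thm:uipt} pass to the hulls. By (P1), the variable $r^{-4}|B_r^{w,\bullet}|$ therefore converges in distribution to $\cc^{-4}V$. Since $0<V<\infty$, distinct positive multiples of $V$ have distinct laws. Comparing with (P2) gives the result.
\end{proof}

\end{document}
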